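\documentclass[amssymb,preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\hn}{\hat\nabla}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Gravitino fields in stationary black hole spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gravitino perturbations of black holes have mostly been studied one background at a time, using separated equations. In this paper we treat stationary black holes with compact Killing horizons in any dimension $D\geq4$, with no separation of variables. The gravitino may be massless or massive, or it may be the gravitino of minimal supergravity in four or five dimensions or of eleven-dimensional supergravity. We construct a gauge-invariant norm that is non-negative and does not increase with time. The main step is to show that a Dirac operator on the horizon is invertible unless the horizon is degenerate and supersymmetric. Apart from this exception, solutions are uniformly bounded modulo gauge and there is no superradiance. Exponentially growing modes are excluded in all cases, including on black holes that are gravitationally unstable.
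\end{abstract}

\maketitle

\section{Introduction}

Supergravity pairs the graviton with a spin-3/2 field, so the stability of a black hole in such a theory concerns the gravitino as well as the metric. For the Schwarzschild black hole, Chen, Cho, Cornell, Harmsen and Naylor \cite{source} reduced the massless Rarita-Schwinger equation to a radial equation for a gauge-invariant variable. From it they computed absorption probabilities and low-lying quasinormal frequencies, all of which are damped. The method was later carried to spherically symmetric black holes in higher dimensions, with charge or with a cosmological constant \cite{static}.

On the Kerr background the massless field separates \cite{kerrsep}. Mode stability, absence of superradiance and sharp decay are known there through the Teukolsky equation \cite{kerrmode,millet}. Two recent papers go further. Tang \cite{tang} separated the massive equation on Kerr and, in the subextremal case, excluded superradiance and growing quasibound modes. Santos \cite{santos} used a positive gravitino pairing to exclude growing bosonic modes of supersymmetric black holes in five dimensions. To our knowledge there is no stability result for the gravitino on a general rotating black hole, or even on the Myers-Perry family.

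The difficulty is that the conserved Rarita-Schwinger current has an indefinite density and an indefinite flux through the horizon. Moreover, the bosonic analogue of the desired statement is false. Black strings \cite{gl} and rapidly rotating Myers-Perry black holes \cite{ultra} are gravitationally unstable.

We shall prove that the gravitino has no such instability. For stationary black holes with compact Killing horizons, under the assumptions of Section II, we obtain three results.
\begin{enumerate}
\item Modulo gauge, the $L^2$ norm of a solution at all later times is bounded by a fixed multiple of its initial $L^2$ norm (Theorem \ref{th1}).
\item Every exponentially growing mode is pure gauge (Theorem \ref{th2}).
\item The absorbed flux at any real frequency is an explicit sum of squares, so there is no superradiance (Theorem \ref{th3}).
\end{enumerate}
The first and third results exclude only degenerate horizons that carry a Killing spinor, and the second has no exception. No restriction is placed on the ergoregion, the horizon topology or the azimuthal dependence of the field.

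Our approach rests on two gauge choices, one on the horizon and one on the spatial slices, in a current that includes the goldstino. This is the mechanism used by Tang for massive modes on Kerr \cite{tang}. The spatial step goes back to Witten's positive energy proof \cite{witten} and its black hole version \cite{ghhp}. Mason and Nicolas applied Witten's gauge to the Rarita-Schwinger norm on vacuum spacetimes \cite{mn}. The overall strategy also parallels the canonical energy method \cite{hw}.

The main new step concerns the horizon gauge. It requires the inverse of a Dirac operator that is in general neither self-adjoint nor skew-adjoint, on a horizon whose geometry is not given. We show that a zero mode would be amplified by the surface gravity, while its positive norm could only decrease. We also establish positivity without relying on a mass term and in the presence of fluxes, and we treat general solutions as well as modes.

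The paper is arranged as follows. Section II gives the field equations and the backgrounds. In Section III we construct the gauge-invariant norm. Sections IV and V apply it to quasinormal modes and to absorption probabilities, and Section VI contains our conclusions. The spinor algebra on the boundary of a slice is collected in the Appendix.

\section{Rarita-Schwinger equation}

We use signature $(-,+,\dots,+)$ and $\{\gamma_\mu,\gamma_\nu\}=2g_{\mu\nu}$. In an orthonormal frame $\gamma_i$ is Hermitian and $\gamma_0$ is anti-Hermitian. We set $\bar\psi=\psi^\dagger\gamma_0$, so that $\bar\psi\gamma^0\psi=|\psi|^2$ and $\overline{\gamma^\mu\psi}=-\bar\psi\gamma^\mu$. For a vector $X$ we write $\gamma_X=X^\mu\gamma_\mu$.

\subsection{Einstein spacetimes}

Suppose first that $R_{\mu\nu}-\frac12Rg_{\mu\nu}+\Lambda g_{\mu\nu}=0$. The Rarita-Schwinger equation with real mass parameter $m$ is
\begin{equation}
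\cR^\mu(\psi)\equiv\gamma^{\mu\nu\rho}\hn_\nu\psi_\rho=\gamma^{\mu\nu\rho}\nabla_\nu\psi_\rho-m\gamma^{\mu\rho}\psi_\rho=0,\label{RS}
\end{equation}
where $\hn_\mu=\nabla_\mu+a\gamma_\mu$ and $a=m/(D-2)$. For any two vector-spinors the product rule gives
\begin{equation}
\nabla_\mu(\bar\psi_\nu\gamma^{\nu\mu\rho}\psi'_\rho)=\bar\psi_\nu\cR^\nu(\psi')-\overline{\cR^\nu(\psi)}\,\psi'_\nu ,\label{green}
\end{equation}
since the two mass terms cancel. We also have the identities
\[
\gamma^{\mu\nu\rho}\nabla_\nu\nabla_\rho\epsilon=\tfrac12\left(R^{\mu\nu}-\tfrac12Rg^{\mu\nu}\right)\gamma_\nu\epsilon,\qquad
\gamma^{\mu\nu\rho}\gamma_{\nu\rho}=-(D-1)(D-2)\gamma^\mu ,
\]
and therefore
\begin{equation}
\cR^\mu(\hn\epsilon)=-b^2\gamma^\mu\epsilon,\qquad b^2=\frac\Lambda2+\frac{D-1}{D-2}\,m^2 .\label{bdef}
\end{equation}
We assume the usual unitarity bound $b^2\geq0$ \cite{dw}. For $b=0$ the gravitino is a gauge field. This includes the case $m=\Lambda=0$ of Ref.~\cite{source}.

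For $b>0$ we restore the gauge symmetry with a goldstino $\chi$, as in the super-Higgs effect \cite{dz}:
\begin{equation}
\cR^\mu(\psi)+b\gamma^\mu\chi=0,\qquad\gamma^\mu\hn_\mu\chi=b\gamma^\mu\psi_\mu .\label{stu}
\end{equation}
By Eq.~(\ref{bdef}), $(\psi,\chi)=(\hn\epsilon,b\epsilon)$ solves this system for every spinor $\epsilon$. Every solution $\psi$ of Eq.~(\ref{RS}) also gives a solution $(\psi,0)$. Indeed, integrating Eq.~(\ref{green}) for the pair $\hn\epsilon,\psi$, with $\epsilon$ of compact support in the interior, shows that $\gamma^\mu\psi_\mu=0$.

For two solutions $u=(\psi,\chi)$ and $u'=(\psi',\chi')$, consider the Hermitian current
\begin{equation}
J^\mu(u,u')=\bar\psi_\nu\gamma^{\nu\mu\rho}\psi'_\rho+\bar\chi\gamma^\mu\chi' .\label{J}
\end{equation}
By Eqs.~(\ref{green}) and (\ref{stu}), the divergence of the first term is $-b(\bar\psi_\nu\gamma^\nu\chi'+\bar\chi\gamma^\nu\psi'_\nu)$. The divergence of the second term is the opposite of this, so $J$ is conserved. When $b=0$ we omit $\chi$.

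\subsection{Backgrounds}

We consider the exterior of a black hole together with its future horizon.

\medskip\noindent
(B1) The spacetime $M=\mathbb R\times\Sigma$ is spin and smooth up to its boundary. Here $\Sigma$ is connected and has a compact, non-empty boundary $S$. The slices $\Sigma_\tau$ are spacelike, and $\tau$ increases to the future. The vector $T=\partial_\tau$ is Killing, and its flow lifts to a symmetry of all bundles and background fields. It need not be timelike.

\medskip\noindent
(B2) Each component of $\cH=\mathbb R\times S$ is a future Killing horizon. It has a nowhere vanishing, future-directed generator $K$ with $[T,K]=0$ and $\nabla_KK=\kappa K$, where $\kappa\geq0$ is constant on that component.

\medskip
Let $n=e_0$ be the future unit normal to the slices and $\alpha$ the lapse. On the boundary of a domain $\Omega\subset\Sigma_\tau$, let $s$ be the outward unit normal, let $e_A$ be an orthonormal tangent frame, and put $k=n-s$. A ``future'' horizon is one on which $K$ is a positive multiple of $k$. The generator $\ell=\alpha k$ satisfies $\ell(\tau)=1$. A Killing horizon is totally geodesic, so $\nabla_Xk\propto k$ for all $X$ tangent to $\cH$.

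On $\partial\Omega$ we use the orthogonal projector
\begin{equation}
P=\tfrac12(1-\gamma_s\gamma_0),\qquad \xi^+=P\xi,\qquad \ker P=\ker\gamma_k .
\end{equation}
It commutes with $\gamma_A$, while $\gamma_s$ and $\gamma_0$ exchange its kernel and its image. We write $\sigma=\gamma^A\psi_A$ for the tangential gamma trace.

\subsection{The general system}

The proofs use only a few properties of the equations, which we now isolate. The fields are $u=(\psi_\mu,\chi)$. Each takes values in a Dirac spinor bundle tensored with a Hermitian bundle, whose unitary connection is included in $\nabla$. The field $\chi$ may be absent. The gauge transformations are
\begin{equation}
G\epsilon=(\hn_\mu\epsilon,B\epsilon),\qquad\hn_\mu=\nabla_\mu+\cA_\mu,\qquad\cA_\mu=F_1\gamma_\mu+\gamma_\mu F_2 ,\label{G}
\end{equation}
where $F_1$, $F_2$ and $B$ are stationary bundle maps. We require the following of the linear field equations.

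\medskip\noindent
(A1) The current (\ref{J}) is conserved for any two solutions.

\noindent
(A2) $G\epsilon$ is a solution for every smooth $\epsilon$.

\noindent
(A3) On $\cH$, the maps $F_1$, $F_2$ and $B$ send $\ker\gamma_k$ into $\ker\gamma_k$.

\medskip
These hold for the equations above, with $F_1=a$, $F_2=0$ and $B=b$.

They also hold on bosonic solutions of minimal supergravity in $D=4$ and $D=5$, gauged or ungauged, and of $D=11$ supergravity \cite{sugra}, with Majorana fields complexified. In these theories $\chi$ is absent. The quadratic gravitino action is real and consists of the kinetic term and terms without derivatives. The latter cancel in Eq.~(\ref{green}) as the mass term does, which gives (A1). Property (A2) is local supersymmetry.

To check (A3), recall that in these theories $F_1$ and $F_2$ are linear combinations of the identity and $\mathbf F=F_{\nu_1\dots\nu_p}\gamma^{\nu_1\dots\nu_p}$, where $F$ is the field strength. On a Killing horizon $R_{\mu\nu}k^\mu k^\nu=0$, so Einstein's equation gives $\sum F(k,e_{A_2},\dots,e_{A_p})^2=0$. Hence $i_kF=k\wedge(\cdots)$, and its Clifford product annihilates $\ker\gamma_k$. Since $\gamma_k\mathbf F-(-1)^p\mathbf F\gamma_k$ is a multiple of this Clifford product, (A3) follows.

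It remains to state a condition at large distances. Let $\theta=\sum_Ag(\nabla_Ak,e_A)$ be the expansion of $k$. Define a Hermitian form $\Theta$ on $\ker\gamma_k$ by
\begin{equation}
\xi^\dagger\Theta\xi=-\tfrac12\theta|\xi|^2+\re\,\xi^\dagger\gamma_s\gamma^A\cA_A\xi .\label{Theta}
\end{equation}
The second term vanishes whenever $\cA_A$ preserves $\ker\gamma_k$. Thus the mass term never contributes, and $\Theta=0$ on the horizon.

\medskip\noindent
(B3) One of the following holds.

(i) $\Sigma$ is compact and $B$ is injective at some point.

(ii) Outside a compact set, $\Sigma$ is foliated by the compact level sets $C_r$ of a proper function $r\to\infty$ with $0<|\nabla r|\leq1$. On $C_r$ we have $\Theta\geq c/r$ for a constant $c>0$.

\medskip
In case (ii), $\Omega_r$ denotes the region between $S$ and $C_r$. In case (i) we take $\Omega_r=\Sigma$ and $C_r$ empty.

Case (i) covers de Sitter black holes, where $b>0$ and the cosmological horizon is one component of $\cH$. Case (ii) says that large surfaces are untrapped. For an asymptotically flat end times a torus $T^q$, with $q\leq D-4$ and field strengths $o(1/r)$, one has $\Theta\simeq(D-2-q)/2r$. For an anti-de Sitter end of radius $L$, with decaying field strengths and $r$ the proper distance, $\Theta\to(D-2)/2L$. With the usual horizon-penetrating slices, the assumptions therefore cover the Kerr-Newman and Myers-Perry black holes, black rings, compactified black strings, and the Kerr-(A)dS family in any dimension.

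A solution is called \emph{admissible} if it is smooth on $M$, including $\cH$, and
\begin{equation}
\int_{\Sigma_\tau}(1+|T|)\Big(\sum_\mu|\psi_\mu|^2+|\chi|^2\Big)\label{adm}
\end{equation}
is finite and locally bounded in $\tau$. Components, and the Euclidean length $|T|$, are taken in the frame $(n,e_i)$. In an asymptotically flat end this is square integrability. In an anti-de Sitter end it allows the standard normalizable fall-off $e^{-\Delta r/L}$, with $\Delta=\frac{D-1}2+|m|L$.

From now on (A1)--(A3) and (B1)--(B3) are assumed.

\section{Gauge-invariant norm}

\subsection{Constraints and the horizon flux}

Let $u$ be a solution and $\epsilon$ any spinor. Moving the derivative off $\epsilon$ gives
\[
J^\mu(G\epsilon,u)=\nabla_\nu(\bar\epsilon\gamma^{\nu\mu\rho}\psi_\rho)+\bar\epsilon Z^\mu ,
\]
with $Z^\mu$ independent of $\epsilon$. The left side is conserved by (A1) and (A2), and the first term on the right is conserved by antisymmetry. So $\nabla_\mu(\bar\epsilon Z^\mu)=0$ for all $\epsilon$. Choosing $\epsilon$ to vanish at a point, with arbitrary derivative there, gives $Z^\mu=0$.

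For a domain $\Omega\subset\Sigma_\tau$ we define
\begin{align}
Q_\Omega(u',u)&=\int_\Omega J^0(u',u)=\int_\Omega\Big(\sum_i\psi_i'^\dagger\psi_i-(\gamma^i\psi'_i)^\dagger\gamma^j\psi_j+\chi'^\dagger\chi\Big),\label{Q}\\
\|u\|^2_\Omega&=\int_\Omega\Big(\sum_i|\psi_i|^2+|\chi|^2\Big).
\end{align}
We abbreviate $Q_\Omega(u)=Q_\Omega(u,u)$ and $Q_\tau=Q_{\Sigma_\tau}$. Only spatial components enter, so these expressions make sense for $G\epsilon$ when $\epsilon$ is given on a single slice. For compact $\Omega$, Stokes' theorem and $Z^\mu=0$ give
\begin{equation}
Q_\Omega(G\epsilon,u)=-\oint_{\partial\Omega}\epsilon^\dagger\gamma_s\sigma .\label{noether}
\end{equation}
If $\xi^+=0$ on $\partial\Omega$, this reduces, as shown in the Appendix, to Witten's identity
\begin{equation}
Q_\Omega(G\xi)=-\oint_{\partial\Omega}\xi^\dagger\Theta\xi .\label{wid}
\end{equation}
Suppose now that $\xi$ has compact support in $\Sigma_\tau$ and that $\xi^+=\sigma^+=0$ on $S_\tau$. Since $\Theta=0$ on $S_\tau$, the last two equations give
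\begin{equation}
Q_\tau(u+G\xi)=Q_\tau(u).\label{indep}
\end{equation}

We turn to the horizon. The flux into the black hole is $\int d\tau\oint_{S_\tau}\alpha(J^0+J^s)$. With $\psi_k=k^\mu\psi_\mu$, the Appendix gives
\begin{equation}
(J^0+J^s)(u',u)=2\Big(\sum_A\psi_A'^{+\dagger}\psi_A^+-\sigma'^{+\dagger}\sigma^++\chi'^{+\dagger}\chi^+\Big)+\psi_k'^\dagger\gamma_s\sigma+\sigma'^\dagger\gamma_s\psi_k .\label{flux}
\end{equation}
By (B2) and (A3), $\hn_X$ preserves $\ker\gamma_k$ for every $X$ tangent to $\cH$. Also, $\cA_\ell$ annihilates $\ker\gamma_k$ and takes its values in $\ker\gamma_k$. Under $u\to u+G\eta$ we therefore have
\begin{equation}
\sigma^+\to\sigma^++\cD\eta^+,\qquad\psi^+_\ell\to\psi_\ell^++P\nabla_\ell\eta^+,\qquad\cD\equiv P\gamma^A\hn_A .\label{gt}
\end{equation}
The \emph{horizon Dirac operator} $\cD$ acts on sections of the image of $P$ over $S_\tau$. It differs from the skew-adjoint intrinsic Dirac operator by a term of order zero. Hence it is elliptic and has index zero.

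Every solution obeys on $\cH$ the constraint
\begin{equation}
P\nabla_\ell\sigma^+=\cD\psi_\ell^+ ,\label{ray}
\end{equation}
which is the fermionic partner of the Raychaudhuri equation. To derive it, take $\epsilon$ of compact support in $M$ with $\epsilon^+=0$ on $\cH$. The total horizon flux of the conserved current $J(G\epsilon,u)$ vanishes. For $u'=G\epsilon$ the bracket in Eq.~(\ref{flux}) is zero, and so
\[
\int d\tau\oint\Big[(\nabla_\ell\epsilon)^\dagger\gamma_s\sigma^++(\gamma^A\hn_A\epsilon)^\dagger\gamma_s\psi_\ell^+\Big]=0 .
\]
Consider the first term. For $\epsilon\in\ker\gamma_k$ we have $\epsilon^\dagger\gamma_s\sigma^+=-\bar\epsilon\sigma$, which is a pairing preserved by $\nabla$. The measure is invariant along $\ell$ because $\theta=0$. Integration by parts thus turns the first term into $-\epsilon^\dagger\gamma_sP\nabla_\ell\sigma^+$.

For the second term, Eq.~(\ref{noether}) and the Hermiticity of $Q(G\epsilon,G\eta)$ give
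\[
\oint(\gamma^A\hn_A\epsilon)^\dagger\gamma_s\eta=\oint\epsilon^\dagger\gamma_s\gamma^A\hn_A\eta
\]
for any $\eta$ on $S_\tau$. The second term thus becomes $\epsilon^\dagger\gamma_s\cD\psi_\ell^+$. Since $\epsilon\in\ker\gamma_k$ is arbitrary, Eq.~(\ref{ray}) follows.

We say that $u$ is in \emph{horizon gauge} if $\sigma^+=\psi_\ell^+=0$ on $\cH$. The last two terms of Eq.~(\ref{flux}) pair the image of $P$ with its kernel, so they vanish for $u'=u$ in this gauge. The flux per unit time is then
\begin{equation}
\cF(u)=2\oint_{S_\tau}\alpha\Big(\sum_A|\psi_A^+|^2+|\chi^+|^2\Big)\geq0 .\label{F}
\end{equation}
For an admissible solution, the flux through $[\tau_1,\tau_2]\times C_r$ is integrable in $r$, by Eq.~(\ref{adm}) and the coarea formula. It therefore tends to zero along a sequence $r\to\infty$. In horizon gauge, conservation of $J$ gives
\begin{equation}
Q_{\tau_2}(u)+\int_{\tau_1}^{\tau_2}\cF(u)\,d\tau=Q_{\tau_1}(u).\label{balance}
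\end{equation}

\subsection{Positivity}

Next we show that the negative term in Eq.~(\ref{Q}) can be removed. Let $W=\gamma^i\hn_i$ and consider, on the compact domain $\Omega_r$, the problem
\begin{equation}
W\xi=\gamma^i\psi_i,\qquad\xi^+|_{\partial\Omega_r}=0 .\label{bvp}
\end{equation}
This is an elliptic boundary value problem of index zero (see the Appendix). With the boundary condition imposed, Eq.~(\ref{wid}) reads
\[
\int_{\Omega_r}|W\xi|^2=\|G\xi\|^2_{\Omega_r}+\oint_{C_r}\xi^\dagger\Theta\xi .
\]
An element of the kernel is therefore parallel for $\hn_i$, is annihilated by $B$, and vanishes on $C_r$. By (B3) it vanishes at some point, and hence everywhere. Thus Eq.~(\ref{bvp}) has a unique smooth solution $\xi_r$.

The field $u-G\xi_r$ has zero spatial gamma trace, so $Q_{\Omega_r}(u-G\xi_r)=\|u-G\xi_r\|^2_{\Omega_r}$. Suppose that $u$ is a solution with $\sigma^+=0$ on $S_\tau$. Expanding the left side with Eqs.~(\ref{noether}) and (\ref{wid}), we find
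\begin{equation}
Q_{\Omega_r}(u)=\|u-G\xi_r\|^2_{\Omega_r}+\oint_{C_r}\left(\xi_r^\dagger\Theta\xi_r-2\re\,\xi_r^\dagger\gamma_s\sigma^+\right).\label{pos}
\end{equation}

\begin{lemma}\label{l1}
Let $u$ be an admissible solution with $\sigma^+=0$ on $S_\tau$. Then there is $\epsilon\in H^1_{\rm loc}(\Sigma_\tau)$ with $\|u-G\epsilon\|^2_{\Sigma_\tau}\leq Q_\tau(u)$. In particular $Q_\tau(u)\geq0$.
\end{lemma}

\begin{proof}
For compact $\Sigma$ this is Eq.~(\ref{pos}). Otherwise, completing the square shows that the boundary term in Eq.~(\ref{pos}) is at least $-(r/c)\oint_{C_r}|\sigma^+|^2$. The function $\oint_{C_r}|\sigma^+|^2$ is integrable in $r$, while $1/r$ is not. So this lower bound tends to zero along some sequence $r_j\to\infty$, and
\begin{equation}
\limsup_j\|u-G\xi_{r_j}\|^2_{\Omega_{r_j}}\leq Q_\tau(u).\label{limsup}
\end{equation}

Let $Z_\tau$ be the space of spinors on $\Sigma_\tau$ with $\hn_i\phi=B\phi=0$. The corresponding spaces on $\Omega_r$ are finite dimensional and decrease with $r$. They therefore equal $Z_\tau$ for $r\geq r_*$, for some $r_*$. Subtract an element of $Z_\tau$ from each $\xi_{r_j}$ to make it orthogonal to $Z_\tau$ in $L^2(\Omega_{r_*})$. This does not change Eq.~(\ref{limsup}).

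For spinors with this orthogonality property and each fixed $r\geq r_*$, we have $\|\xi\|_{H^1(\Omega_r)}\leq c_r\|G\xi\|_{\Omega_r}$. If not, Rellich's theorem would produce a non-zero element of $Z_\tau$ orthogonal to $Z_\tau$. A subsequence of the $\xi_{r_j}$ therefore converges weakly in $H^1_{\rm loc}$ to some $\epsilon$. Lower semicontinuity on each $\Omega_r$, followed by $r\to\infty$, gives the claim.
\end{proof}

\subsection{The horizon Dirac operator}

By Eqs.~(\ref{gt}) and (\ref{ray}), horizon gauge can be reached if $\cD$ is invertible. We call a component of the horizon \emph{exceptional} if $\kappa=0$ and its cross-section carries a non-zero $\zeta=P\zeta$ with
\begin{equation}
P\hn_A\zeta=0,\qquad PB\zeta=0 .\label{KS}
\end{equation}
These are the Killing spinor equations projected onto the horizon.

\begin{lemma}\label{l2}
The operator $\cD$ is invertible on a component of the horizon if and only if that component is not exceptional.
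\end{lemma}

\begin{proof}
A solution of Eq.~(\ref{KS}) lies in $\ker\cD$, which proves one direction. For the other, since the index is zero, it is enough to assume $\ker\cD\neq0$ and show that the component is exceptional.

We first construct a norm on the kernel. Given $\zeta\in\ker\cD$ on $S_\tau$, choose $\eta$ supported in a collar of this component with $\eta^+=\zeta$. The solution $G\eta$ has $\sigma^+=\cD\zeta=0$. By Eq.~(\ref{indep}), the quantity $E_\tau(\zeta)=Q_\tau(G\eta)$ does not depend on the choice of $\eta$. For $r$ beyond the support of $\eta$, Eq.~(\ref{pos}) gives
\[
E_\tau(\zeta)=\|G(\eta-\xi_r)\|^2_{\Omega_r}+\oint_{C_r}\xi_r^\dagger\Theta\xi_r .
\]
If this vanishes, then $\eta-\xi_r$ is parallel, is annihilated by $B$, and vanishes on $C_r$. By (B3) it is zero, so $\zeta=\xi_r^+=0$. Thus $E_\tau$ is positive definite on the finite-dimensional space $\ker\cD$. By stationarity there is a constant $c_1>0$, independent of $\tau$, such that
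\begin{equation}
E_\tau(\zeta)\geq c_1\|\zeta\|_K^2,\qquad\|\zeta\|^2_K\equiv-\oint_{S_\tau}\bar\zeta\gamma_K\zeta .\label{Enorm}
\end{equation}
The integrand $-\bar\zeta\gamma_K\zeta$ is a positive multiple of $|\zeta|^2$.

Now take a non-zero $\zeta\in\ker\cD$ at $\tau=0$ and transport it along the generators by $P\nabla_\ell\zeta=0$. Extend it to a spinor $\eta$ supported in the collar for all $\tau$. The solution $G\eta$ has $\psi_\ell^+=0$, so Eq.~(\ref{ray}) gives $P\nabla_\ell\sigma^+=0$. As $\sigma^+=\cD\zeta$ vanishes initially, it vanishes for all $\tau$. Hence $\zeta$ stays in $\ker\cD$ and $G\eta$ is in horizon gauge. Equation (\ref{balance}) then reads
\begin{equation}
E_\tau(\zeta)+\int_0^\tau\cF(G\eta)\,d\tau'=E_0(\zeta).\label{Ebal}
\end{equation}

On the other hand, $\gamma_K\nabla_K\zeta=0$ and $\nabla_KK=\kappa K$ imply $K(\bar\zeta\gamma_K\zeta)=\kappa\,\bar\zeta\gamma_K\zeta$. We have $\ell=K/K(\tau)$, where $K(\tau)$ is positive and stationary, and so bounded. The area element is preserved along $\ell$. Therefore
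\[
\frac{d}{d\tau}\|\zeta\|_K^2\geq\frac{\kappa}{\max K(\tau)}\,\|\zeta\|^2_K .
\]
If $\kappa>0$, then $\|\zeta\|_K$ grows exponentially. This contradicts Eqs.~(\ref{Enorm}) and (\ref{Ebal}).

So $\kappa=0$, and $\|\zeta\|_K$ is constant. The flux is
\[
\cF(G\eta)=2\oint\alpha\Big(\sum_A|P\hn_A\zeta|^2+|PB\zeta|^2\Big).
\]
If Eq.~(\ref{KS}) had no non-zero solution, this stationary quadratic form would be positive definite on $\ker\cD$. The flux would then be bounded below by a positive constant for all $\tau$, again contradicting Eq.~(\ref{Ebal}). The component is therefore exceptional.
\end{proof}

For a massive gravitino, $B=b>0$, and no horizon is exceptional. For $m=\Lambda=0$ in vacuum, Eq.~(\ref{KS}) has the form $\nabla^S_A\zeta=w_A\zeta$, where $\nabla^S$ is the intrinsic connection and $w_A$ is real. Then $\zeta/|\zeta|$ is parallel, and the cross-section is Ricci flat. In particular, extremal Kerr is not exceptional.

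For supersymmetric near-horizon geometries, the equivalence of horizon Dirac zero modes and Killing spinors is the Lichnerowicz-type theorem of Gutowski and Papadopoulos \cite{gp}. Lemma \ref{l2} is also related to pole skipping. On a static horizon the left side of Eq.~(\ref{ray}) vanishes for modes of frequency $i\kappa/2$. A zero mode of $\cD$ then gives the pole-skipping point found at imaginary wave number in Ref.~\cite{cv}. The lemma shows that such a zero mode cannot exist on the compact non-degenerate horizons considered here, however they rotate.

\subsection{Boundedness}

Suppose that no component is exceptional, and let $u$ be an admissible solution. Choose a smooth $\eta$, supported in a fixed collar of $\cH$, with
\begin{equation}
\eta^+=\cD^{-1}\sigma^+\quad\hbox{on }\cH .\label{eta}
\end{equation}
Then $u-G\eta$ has $\sigma^+=0$. By Eq.~(\ref{ray}) and Lemma \ref{l2} it also has $\psi_\ell^+=0$, so it is in horizon gauge. We define
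\begin{equation}
N(\tau)=Q_\tau(u-G\eta),\qquad\cF(\tau)=\cF(u-G\eta).
\end{equation}
Neither quantity depends on the choice of $\eta$, by Eq.~(\ref{indep}) and (A3). Under $u\to u+G\epsilon$, with $\epsilon$ of spatially compact support, we may replace $\eta$ by $\eta+\epsilon$. Both quantities are therefore gauge invariant, even when $\epsilon$ does not vanish on the horizon.

\begin{theorem}\label{th1}
Suppose that no component of the horizon is exceptional. For every admissible solution, $N\geq0$ and $dN/d\tau=-\cF\leq0$. There is a constant $C$, depending only on the background, the slicing and the field equations, such that for all $\tau\geq0$
\begin{equation}
\inf_{\epsilon\in H^1_{\rm loc}}\|u-G\epsilon\|^2_{\Sigma_\tau}+\int_0^\tau\cF\,d\tau'\;\leq\;N(0)\;\leq\;C\,\|u\|^2_{\Sigma_0}.\label{main}
\end{equation}
\end{theorem}

\begin{proof}
Everything except the last inequality follows from Eq.~(\ref{balance}) and Lemma \ref{l1}, applied to $u-G\eta$.

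For the last inequality, take any smooth $\xi\in\ker\gamma_k$ on $S_0$. Extend it into the collar with $\|\xi\|_{H^1}\leq C\|\xi\|_{H^{1/2}(S_0)}$. Equation (\ref{noether}) gives
\[
\Big|\oint\xi^\dagger\gamma_s\sigma^+\Big|\leq C\|\xi\|_{H^{1/2}(S_0)}\|u\|_{\Sigma_0},
\]
so $\|\sigma^+\|_{H^{-1/2}(S_0)}\leq C\|u\|_{\Sigma_0}$. Being elliptic and invertible, $\cD$ has a bounded inverse from $H^{-1/2}$ to $H^{1/2}$. We can therefore choose $\eta$ with $\|\eta\|_{H^1(\Sigma_0)}\leq C\|u\|_{\Sigma_0}$. Finally, $N(0)\leq\|u-G\eta\|^2_{\Sigma_0}$ by Eq.~(\ref{Q}).
\end{proof}

For the massive equation (\ref{RS}), the first term in Eq.~(\ref{main}) is
\[
\inf_\epsilon\int_{\Sigma_\tau}\Big(\sum_i|\psi_i-\hn_i\epsilon|^2+b^2|\epsilon|^2\Big).
\]
It vanishes only if $\psi_i=0$, so the estimate controls the longitudinal polarizations as well as the transverse ones.

\section{Quasinormal modes}

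A mode is a solution $u=e^{-i\omega\tau}u_0$ with $u_0$ stationary. The ingoing boundary condition is smoothness on $\cH$. For $\im\omega>0$, outgoing waves in an asymptotically flat end decay exponentially with $r$. We accordingly define a \emph{growing mode} to be an admissible mode with $\im\omega>0$.

\begin{theorem}\label{th2}
Every growing mode is pure gauge, $u=G\epsilon$, whether or not the horizon is exceptional. In particular, for $b>0$, Eq.~(\ref{RS}) has no non-zero growing mode.
\end{theorem}

\begin{proof}
\emph{Step 1: horizon gauge.} We look for a gauge parameter $\eta$ of the same frequency, supported near $\cH$, that puts $u$ in horizon gauge. On a non-exceptional component Eq.~(\ref{eta}) provides it.

On an exceptional component write $P\nabla_\ell=\partial_\tau+Y$, where $Y$ is a stationary first-order operator on $S$. Since $\kappa=0$, the derivative of $\|\zeta\|_K^2$ equals both $2\re\langle\zeta,P\nabla_\ell\zeta\rangle_K$ and $2\re\langle\zeta,\partial_\tau\zeta\rangle_K$, for any $\zeta$. So $Y$ is skew-symmetric. Equation (\ref{ray}), applied to pure gauge fields, shows that $Y$ commutes with $\cD$.

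It follows that $Y$ preserves the range of $\cD$ and the two finite-dimensional spaces $\ker\cD$ and $({\rm ran}\,\cD)^\perp$. On these two spaces $Y-i\omega$ is invertible, because
\[
\re\langle\zeta,(Y-i\omega)\zeta\rangle_K=\im\omega\,\|\zeta\|_K^2 .
\]
For a mode, the constraint (\ref{ray}) is $(Y-i\omega)\sigma^+=\cD\psi_\ell^+$. Projecting it onto $({\rm ran}\,\cD)^\perp$ shows that $\sigma^+=\cD\eta_1$ for some smooth $\eta_1$. The constraint then says that $\psi_\ell^+-(Y-i\omega)\eta_1$ lies in $\ker\cD$. It therefore equals $(Y-i\omega)\eta_2$ with $\eta_2\in\ker\cD$. By Eq.~(\ref{gt}), the choice $\eta^+=\eta_1+\eta_2$ puts $u-G\eta$ in horizon gauge.

\emph{Step 2: the spatial components.} We may now assume that $u$ is in horizon gauge. Since $Q_\tau(u)=e^{2\tau\im\omega}Q_0(u)$, Eq.~(\ref{balance}) gives
\begin{equation}
2\im\omega\;Q_0(u)+\cF(u)|_{\tau=0}=0 .
\end{equation}
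Both terms are non-negative, so $Q_0(u)=0$. By Lemma \ref{l1} there is $\epsilon_0$ on $\Sigma_0$ with $\psi_i=\hn_i\epsilon_0$ and $\chi=B\epsilon_0$. The first of these equations shows, by iteration, that $\epsilon_0$ is smooth. Subtracting $G(e^{-i\omega\tau}\epsilon_0)$ leaves a solution of the form $(\phi\,d\tau,0)$.

\emph{Step 3: the time component.} We claim that for any solution of the form $(\phi\,d\tau,0)$, the spinor $\phi$ lies in $Z_\tau$ on each slice. Indeed,
\[
\tau\,G\phi=G(\tau\phi)-(\phi\,d\tau,0)
\]
is a solution, and so is $G\phi$. For any solution $u'$, both $J(u',G\phi)$ and $\tau J(u',G\phi)$ are then conserved. This forces $J^0(u',G\phi)=0$ pointwise.

Take $u'=G\epsilon$, with $\epsilon$ vanishing at a given point and with arbitrary derivative there. We obtain $\gamma^{ij}\hn_j\phi=0$. Contraction with $\gamma_i$ gives $\gamma^j\hn_j\phi=0$, and hence $\hn_i\phi=0$. Taking $u'=G\phi$ then gives $B\phi=0$, which proves the claim.

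Now let $\tilde\epsilon(\tau)\in Z_\tau$ be any smooth family. Then $G\tilde\epsilon=((\hn_T\tilde\epsilon)\,d\tau,0)$, so by the claim $\hn_T\tilde\epsilon\in Z_\tau$. In a stationary basis of $Z_\tau$, the equation $\hn_T\tilde\epsilon=\phi$ is thus a finite system of linear ordinary differential equations. Any solution of this system satisfies $(\phi\,d\tau,0)=G\tilde\epsilon$. Hence $u$ is pure gauge.

Finally, if $b>0$ and $(\psi,0)=G\epsilon$, then $\epsilon=0$ and so $\psi=0$.
\end{proof}

Thus no gravitino quasinormal frequency lies in the upper half plane, for any angular dependence and any overtone number. In particular, the gravitino has no counterpart of the Gregory-Laflamme instability or of the ultraspinning instability. It also has no superradiant instability, whether it is confined by its mass or by an anti-de Sitter boundary.

\section{Absorption probabilities}

We now take $\omega$ real. No decay at large distances is required in this section.

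\begin{theorem}\label{th3}
Suppose that no component of the horizon is exceptional. Let $u$ be a mode with real $\omega$ that is smooth on $\cH$, and let $\eta^+=\cD^{-1}\sigma^+$. The net inward flux of $J(u,u)$ per unit time, through any closed surface enclosing the horizon, is
\begin{equation}
\cF=2\oint_S\alpha\Big(\sum_A\big|\psi_A^+-P\hn_A\eta^+\big|^2+\big|\chi^+-PB\eta^+\big|^2\Big)\geq0 .\label{abs}
\end{equation}
\end{theorem}

\begin{proof}
Extend $\eta^+$ to a spinor $\eta$ of frequency $\omega$ that vanishes near the given surface. The current of $u-G\eta$ is conserved and stationary, so its inward flux through the surface equals its flux through the horizon. On the surface this current agrees with the current of $u$. On the horizon its flux is given by Eq.~(\ref{F}).
\end{proof}

In a scattering problem the net flux is $\cF_{\rm in}-\cF_{\rm out}$, the difference of the non-negative incident and reflected fluxes. The absorption probability therefore satisfies
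\begin{equation}
0\leq|A(\omega)|^2=\cF/\cF_{\rm in}\leq1 .
\end{equation}
This holds for every superposition of partial waves and polarizations, including at frequencies where bosonic waves are amplified.

As an example, take Eq.~(\ref{RS}) on a spherically symmetric black hole with horizon radius $r_h$, and put $d=D-2$. For spherically symmetric slices, $P\hn_A=\nabla^S_A+a\gamma_A$ and $\cD=\gamma^A\nabla_A^S+m$. Let $\zeta$ be a normalized eigenspinor of $\gamma^A\nabla^S_A$ with eigenvalue $i\lambda/r_h$, where $|\lambda|=d/2,\,d/2+1,\dots$ \cite{ch}. Following the expansion of Ref.~\cite{source}, suppose that on the horizon
\[
\psi_A^+=c_1\nabla^S_A\zeta+c_2\gamma_A\zeta,\qquad\chi=0 .
\]
Then
\[
\eta^+=\frac{i\lambda c_1+d\,r_hc_2}{i\lambda+mr_h}\,\zeta,\qquad
\psi_A^+-P\hn_A\eta^+=-\frac{d\,r_h(c_2-ac_1)}{i\lambda+mr_h}\Big(\nabla_A^S-\frac{i\lambda}{d\,r_h}\gamma_A\Big)\zeta .
\]
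By the Lichnerowicz formula, the squared norm of $(\nabla^S_A-i\lambda\gamma_A/d\,r_h)\zeta$ is $(d-1)(\lambda^2-d^2/4)/(d\,r_h^2)$. Equation (\ref{abs}) becomes
\begin{equation}
\cF=\frac{2\alpha}{\lambda^2+m^2r_h^2}\Big[d(d-1)\Big(\lambda^2-\frac{d^2}4\Big)|c_2-ac_1|^2+b^2\,|i\lambda c_1+d\,r_hc_2|^2\Big].
\end{equation}
For $D=4$ and $m=\Lambda=0$ this is $4\alpha(1-\lambda^{-2})|c_2|^2$. Up to normalization, $c_2$ is then the horizon value of the ingoing component of the gauge-invariant variable $\Phi$ of Ref.~\cite{source}. With $|\lambda|=j+\frac12$, the flux vanishes for $j=\frac12$, as it should for a field of helicity 3/2. For $b>0$ the second term shows that this lowest harmonic is absorbed through the goldstino.

\section{Conclusions and Discussions}

We have shown that the gravitino has no growing modes on stationary black holes satisfying (B1)--(B3), in any dimension $D\geq4$. Unless the horizon is degenerate and supersymmetric, it also has a non-negative, non-increasing, gauge-invariant norm and no superradiance. The damping found for low-lying Schwarzschild modes in Ref.~\cite{source}, and the exclusion of growing massive modes on Kerr in Ref.~\cite{tang}, are thus instances of a general property. It follows from local supersymmetry of the equations, possibly spontaneously broken, and needs no supersymmetry or hidden symmetry of the background.

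The results are linear, and Theorem \ref{th1} is an estimate for smooth solutions, not an existence theorem. We have not proved decay or excluded real-frequency modes with vanishing horizon flux. For the massless field on subextremal Kerr, the decay results of Ref.~\cite{millet} remain stronger in this respect.

The field $\chi$ and the map $B$ were kept general so that the theorems apply to any matter-coupled supergravity for which (A1)--(A3) are verified. Chiral theories require a separate analysis, since the two indices used above need not vanish. It would also be interesting to combine the integrated flux bound in Eq.~(\ref{main}) with unique continuation from the horizon, as a route to local decay without separation of variables.

\appendix

\section{Spinors on the boundary of a slice}

Let $\Gamma=\gamma_s\gamma_0$. It is Hermitian, squares to one, commutes with $\gamma_A$, and anticommutes with $\gamma_s$ and $\gamma_0$. Since $\gamma_k=\gamma_0-\gamma_s$, the equation $\gamma_k\xi=0$ is equivalent to $\Gamma\xi=\xi$, that is, to $P\xi=0$. For any spinor $\sigma$ we have $\gamma_k\sigma=-2\gamma_s\sigma^+$.

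We first derive Eq.~(\ref{flux}). In the frame $(n,s,e_A)$, the current (\ref{J}) has components
\begin{align*}
J^0(u,u)&=-\psi_A^\dagger\gamma^{AB}\psi_B-2\re\,\psi_s^\dagger\gamma_s\sigma+|\chi|^2,\\
J^s(u,u)&=\psi_A^\dagger\Gamma\gamma^{AB}\psi_B+2\re\,\psi_0^\dagger\gamma_s\sigma-\chi^\dagger\Gamma\chi .
\end{align*}
Add these, and use $1-\Gamma=2P$, $\gamma^{AB}=\gamma^A\gamma^B-\delta^{AB}$ and $\psi_k=\psi_0-\psi_s$. This gives Eq.~(\ref{flux}) for $u'=u$, and the general case follows by polarization.

Next we derive Eq.~(\ref{wid}). Suppose that $\gamma_k\xi=0$ along $\partial\Omega$. We can write $\nabla_Ak=h_{AB}e_B+w_Ak$, where $h_{AB}$ is the symmetric null second fundamental form, with trace $\theta$. Differentiating $\gamma_k\xi=0$ gives $\gamma_k\nabla_A\xi=-h_{AB}\gamma^B\xi$. Hence $\gamma_k\gamma^A\nabla_A\xi=\theta\xi$, or equivalently
\[
\gamma_sP\gamma^A\nabla_A\xi=-\tfrac12\theta\xi .
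\]
Substitute this into Eq.~(\ref{noether}) with $\epsilon=\xi$ and $u=G\xi$. Taking the real part gives Eq.~(\ref{wid}), with $\Theta$ as in Eq.~(\ref{Theta}).

Finally we consider Eq.~(\ref{bvp}). We use the following standard result \cite{bb}. Take a Dirac-type operator on a compact manifold with boundary, and an orthogonal involution on the boundary that anticommutes with the symbol of the adapted boundary operator. Requiring the boundary value to lie in one eigenbundle of this involution is then an elliptic boundary condition. The operator with this condition is Fredholm from $H^1$ to $L^2$, and solutions with smooth sources are smooth up to the boundary.

In our case the symbol of the boundary operator is generated by $\gamma_s\gamma_A$, which anticommutes with $\Gamma$. The operator $W$ differs from the intrinsic Dirac operator of $\Sigma_\tau$ by a term of order zero, which does not affect the index. The boundary form $\xi'^\dagger\gamma_s\xi$ vanishes for all $\xi\in\ker P$ exactly when $\xi'\in\ker P$. The intrinsic Dirac operator is therefore skew-adjoint under the condition $\xi^+=0$, and the index is zero.

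\end{document}
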